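\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\dom}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\mathrm{d}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

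\begin{document}

\title{Existence and sequential stability of martingale solutions\\ to stochastic compressible Navier--Stokes equations\\ with nonlinear viscosity vanishing on vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the stochastically forced barotropic Navier--Stokes equations on the three-dimensional torus, with degenerate viscosities obeying the Bresch--Desjardins relation. For the pressure $\rho^\gamma$, $\gamma\ge1$, and a class of viscosities containing $\rho^\alpha$, $2/3\le\alpha\le2\gamma$, we construct global martingale solutions from any initial law with almost surely finite energy and entropy. We also prove their sequential stability and, for sublinear noise, the energy inequality. No Mellet--Vasseur estimate is used. The cases $\alpha=2/3$ (zero bulk viscosity) and $\alpha\ge4$ appear to be new even without noise.
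\end{abstract}

\section{Introduction}

This article is about a viscous barotropic fluid which fills the torus $\dom=\mathbb{T}^3$ and is stirred by a random force. Its density $\rho\ge0$ and velocity $u$ obey
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\partial_t\rho+\Div(\rho u)=0,\\
&\de(\rho u)+\big[\Div(\rho u\otimes u)+\nabla p(\rho)-\Div\St\big]\de t=\rho\sum_{k\ge1}G_k\,\de W_k
\end{aligned}\right.
\qquad\text{in } Q=(0,T)\times\dom .
\end{equation}
The $W_k$ are independent Wiener processes, $G=f(x)+F(t,x,\rho,u)$, and $p(\rho)=\rho^\gamma$ with $\gamma\ge1$. The stress tensor is
\begin{equation}\label{stress}
\St=h(\rho)\,(\D_0u+\sigma\A u)+\zeta(\rho)\Div u\,\I,\qquad \zeta(\rho)=\rho h'(\rho)-\tfrac23h(\rho),\qquad \sigma\in[0,1],
\end{equation}
where $\D_0u$ is the traceless symmetric part of $\nabla u$ and $\A u$ is its antisymmetric part. The formula for the bulk viscosity $\zeta$ is the Bresch--Desjardins (BD) relation. The physical stress corresponds to $\sigma=0$, while $h=\rho$, $\sigma=1$ gives $\St=\rho\nabla u$. For $h=\rho^\alpha$ the bulk viscosity is non-negative exactly when $\alpha\ge2/3$, and $\alpha=2/3$ is the Stokes hypothesis. Our goal is to construct martingale solutions of \eqref{sys} and to prove that they are sequentially stable.

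\medskip
Without noise, the theory rests on the entropy of Bresch and Desjardins \cite{BD03,BD07}, which controls the gradient of the density. Mellet and Vasseur \cite{MV} obtained sequential stability from an extra estimate that makes $\rho|u|^2$ equi-integrable. Existence was proved by Vasseur and Yu \cite{VY} and by Li and Xin \cite{LX}. Lacroix-Violet and Vasseur \cite{LV} replaced the extra estimate by renormalisation in the velocity. Bresch, Vasseur and Yu \cite{BVY} used this method for nonlinear viscosities, including $h=\rho^\alpha$ with $2/3<\alpha<4$ and $\gamma>1$.

For constant viscosities the stochastic theory is developed in \cite{BH,BFH}. The three-dimensional degenerate problem was first considered by Brze\'zniak, Dhariwal and Zatorska \cite{BDZ}. They proved sequential stability for $\St=\rho\nabla u$, $1<\gamma<3$ and noise $\rho f\,\de W$, assuming a uniform bound on $\rho|u|^{2+\delta}$. Li and Zhang \cite{LZ} then proved existence for $h=\rho$, $\sigma=0$, $\gamma>1$ and noise of linear growth. They require moments of order greater than four of the initial energy, entropy and Mellet--Vasseur functional.

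\medskip
We treat nonlinear viscosities, every $\gamma\ge1$ and every $\sigma\in[0,1]$, with no moment condition and no Mellet--Vasseur condition. There are three difficulties.

The first is that the entropy bounds allow kinetic energy to concentrate near vacuum. We do not exclude this. We show that the momentum flux carried by fast particles has a small divergence, which is all that the equation sees (Lemma \ref{lem:tail}). This is a quantitative stochastic form of the renormalisation idea of \cite{LV}.

The second is to find approximate solutions to which that argument applies. With $z=\nabla h(\rho)/\rho$, we add to the momentum equation the friction
\begin{equation}\label{fric}
\Theta=\eps B^2z,\qquad B=\big((u+\eps z)\cdot z\big)_+ .
\end{equation}
It dissipates the entropy, it almost dissipates the energy, and its dissipation bounds the density from above and below. It also tends to zero in $L^1(Q)$. Hence no capillarity, cold pressure or hyperviscosity is needed. The Galerkin scheme for the effective velocity $u+z/2$, which makes the mass equation parabolic, comes from \cite{BDZ15,BVY}. Approximations whose density is kept positive by parabolic estimates were used in \cite{LX}.

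The third is that for $\alpha=2/3$ the dissipation does not control $\Div u$. A Korn-type inequality with a weight in the velocity (Lemma \ref{lem:korn}) recovers just enough of it.

\medskip
The results are stated in Section \ref{sec:main}. Section \ref{sec:est} contains the a priori estimates, Section \ref{sec:stab} the compactness argument and Section \ref{sec:ex} the construction. The standard facts that we quote are listed in the Appendix.

\section{The main result}\label{sec:main}

We take $|\dom|=1$ and write $(\nabla u)_{ij}=\partial_ju_i$ and $\br u=(1+|u|^2)^{1/2}$. An integral without a domain is over $\dom$, and $\|\cdot\|_q$ is the norm of $L^q(\dom)$. Fix $T>0$ and $\Lambda\ge1$.

\begin{assumption}\label{ass:h}
The function $h\in C^1((0,\infty))$ is positive, $h(1)\le\Lambda$, and
\begin{itemize}
\item[(h1)] $\frac23h\le\rho h'\le\Lambda h$ on $(0,\infty)$;
\item[(h2)] either $h\le\Lambda\zeta$ on $(0,\infty)$, or $\rho\le\Lambda h$ on $(0,1]$;
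\item[(h3)] $\rho^{2\gamma}\le\Lambda h$ on $(0,1]$.
\end{itemize}
\end{assumption}

We set $h(0)=0$. For a suitable $\Lambda$, the assumption holds for $h=\rho^\alpha$ if and only if $2/3\le\alpha\le2\gamma$. At large densities any polynomial growth is allowed: $h=\rho+\rho^{10}$ is admissible for all $\gamma\ge1$.

\begin{assumption}\label{ass:F}
The map $F:[0,T]\times\dom\times(0,\infty)\times\R^3\to\ell^2(\mathbb N;\R^3)$ is Borel, continuous in $(\rho,u)$, and
\[
|F|^2\le\Lambda(1+\rho^{\gamma-1}+|u|^2).
\]
The field $f$ is a random variable in $L^3(\dom;\ell^2)$. We take $f=0$ unless $\rho\le\Lambda h$ on $[1,\infty)$.
\end{assumption}

We call $F$ \emph{sublinear} if for each $\delta>0$ there is $C_\delta$ with $|F|^2\le C_\delta(1+\rho^{\gamma-1})+\delta|u|^2$.

Let $P(\rho)=\rho^\gamma/(\gamma-1)$ if $\gamma>1$, and $P(\rho)=\rho\log\rho-\rho+1$ if $\gamma=1$. Let $\beta(\rho)=\int_0^\rho h'(s)s^{-1/2}\de s$. Consider a pair $(\rho,m)\in L^1\times L^1$ with $\rho\ge0$ and $m=0$ on $\{\rho=0\}$. Put $u=m/\rho$ on $\{\rho>0\}$ and $u=0$ elsewhere, and
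\[
E=\int\Big(\tfrac12\rho|u|^2+P(\rho)\Big),\qquad \cE=1+E+\|\nabla\beta(\rho)\|_2^2 .
\]
The pair is a \emph{state} if $\beta(\rho)\in H^1$ and $E<\infty$. We then put $\nabla\rho=\nabla\beta(\rho)/\beta'(\rho)$ on $\{\rho>0\}$.

For a path of states, $\nabla u$ denotes a measurable field such that, for all $\chi\in C_c^1((0,\infty))$ and $\varphi\in C_c^1(\R^3)$, we have $\chi(\rho)\varphi(u)\in L^2(0,T;H^1)$ and
\begin{equation}\label{grad}
\partial_j\big(\chi(\rho)\varphi(u)\big)=\chi'(\rho)\varphi(u)\partial_j\rho+\chi(\rho)\varphi'(u)\cdot\partial_ju .
\end{equation}
If it exists, it is unique on $\{\rho>0\}$. On vacuum, $\nabla\rho$, $\nabla u$, $\St$ and $\rho G$ are set to zero. Finally, define
\begin{gather*}
\cD=h|\D_0u|^2+h|\A u|^2+\zeta(\Div u)^2+\rho^{\gamma-2}h'|\nabla\rho|^2,\\
\cK=\sup_{t\le T}\cE(t)+\int_Q\Big(\cD+\frac{h|\nabla u|^2}{\br u^2}\Big).
\end{gather*}
Under the first alternative of (h2), the last term is at most $C\cD$.

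\begin{definition}[Martingale solution]\label{def:sol}
A martingale solution of \eqref{sys} consists of a stochastic basis satisfying the usual conditions, a sequence $W=(W_k)$ of independent Wiener processes on it, an $\mathcal F_0$-measurable $f$, and an adapted continuous $H^{-2}$-valued process $(\rho,m)$ such that:
\begin{itemize}
\item[(i)] almost surely, $(\rho(t),m(t))$ is a state for all $t$, $\nabla u$ exists, and $\cK<\infty$;
\item[(ii)] for all smooth $\phi$ and $\psi$ on $\dom$, almost surely for all $t\in[0,T]$,
\begin{align}
\Big[\int\rho\phi\Big]_0^t&=\int_0^t\!\!\int m\cdot\nabla\phi,\label{mass}\\
\Big[\int m\cdot\psi\Big]_0^t&=\int_0^t\!\!\int(\rho u\otimes u+p\I-\St):\nabla\psi+\sum_k\int_0^t\!\!\int\rho G_k\cdot\psi\,\de W_k.\label{mom}
\end{align}
\end{itemize}
The solution is \emph{regular} if almost surely $\rho,1/\rho\in L^\infty(Q)$ and $u\in L^2(0,T;H^1)$.
\end{definition}

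\begin{theorem}[Existence]\label{thm:ex}
Let Assumptions \ref{ass:h} and \ref{ass:F} hold. Let $(\rho^0,m^0,f^0)$ be a random variable such that $(\rho^0,m^0)$ is almost surely a state and $f^0$ is as in Assumption \ref{ass:F}. Then there is a martingale solution for which $(\rho(0),m(0),f)$ has the law of $(\rho^0,m^0,f^0)$. For each $q\ge1$ it satisfies
\begin{equation}\label{moments}
\E\,\cK^q\le C\,\E\Big[\cE(\rho^0,m^0)^q\exp\big(C\|f^0\|_3^2\big)\Big],\qquad C=C(q,\gamma,\Lambda,T).
\end{equation}
If $F$ is sublinear, then almost surely, for all $t\in[0,T]$,
\begin{equation}\label{energy}
E(t)+\int_0^t\!\!\int\St:\nabla u\le E(0)+\frac12\int_0^t\!\!\int\rho|G|^2+\sum_k\int_0^t\!\!\int\rho G_k\cdot u\,\de W_k .
\end{equation}
\end{theorem}

\begin{theorem}[Sequential stability]\label{thm:stab}
Let Assumptions \ref{ass:h} and \ref{ass:F} hold. Let $(\rho_n,m_n,f_n,W_n)$ be martingale solutions such that $\cK_n$ is bounded in probability and $(\rho_n(0),m_n(0),f_n)$ converges in law in $H^{-2}\times H^{-2}\times L^3$. Assume one of the following:
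\begin{itemize}
\item[(a)] every solution is regular, with no uniformity in $n$;
\item[(b)] every solution is one of those constructed in the proof of Theorem \ref{thm:ex};
\item[(c)] $\int_Q\rho_n|u_n|^{2+\delta}$ is bounded in probability for some $\delta>0$.
\end{itemize}
Then a subsequence has copies on one probability space for which, almost surely,
\begin{gather*}
\rho_n\to\rho\ \text{ in } C([0,T];L^1)\cap L^\gamma(Q),\qquad m_n\to m\ \text{ in } C([0,T];H^{-2})\cap L^1(Q),\\
\St_n\rightharpoonup\St\ \text{ in } L^1(Q),
\end{gather*}
and the limit is a martingale solution with the limiting law of the data.
\end{theorem}

\begin{remark}\rm
Suppose $h\le\Lambda\zeta$. Letting $\chi\to h$ and $\varphi(u)\to u_i$ in \eqref{grad} gives, by dominated convergence, $h\nabla u=\nabla(hu)-u\otimes\nabla h$. This is the meaning of the viscous term in \cite{BDZ,BVY}. Conversely, for $h=\rho$, this identity with $\sqrt\rho\,\nabla u\in L^2(Q)$ implies \eqref{grad}, by the chain rule for $(\rho,m)\in W^{1,1}$. Thus case (c) extends the main theorem of \cite{BDZ}, and cases (a) and (b) dispense with its Mellet--Vasseur hypothesis.
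\end{remark}

\begin{remark}\rm
For $G=0$, almost every sample path is a deterministic weak solution satisfying the energy inequality. To our knowledge, existence was not known for $\alpha=2/3$, nor for $4\le\alpha\le2\gamma$.
\end{remark}

\begin{remark}\rm
One would like to have all $\alpha\ge2/3$ for each $\gamma\ge1$, and we do not achieve this. Condition (h3) is needed for one estimate, \eqref{lowp}, on the work done by the pressure on fast particles near vacuum. The deterministic theorem of \cite{BVY} is stated without such a condition, so we do not recover it when $2\gamma<\alpha<4$. We also leave \eqref{energy} open for noise that is not sublinear.
\end{remark}

\section{A priori estimates}\label{sec:est}

Constants $C,c>0$ depend only on $\gamma,\Lambda,T$ and on the indicated subscripts. Assumption \ref{ass:h} gives
\begin{equation}\label{hb}
h\le C\rho^{2/3}\ \text{ on }(0,1],\qquad h'\ge c\rho^{-1/3}\ \text{ on }[1,\infty).
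\end{equation}
It also bounds $h$ and $h'$ from above and below on compact subsets of $(0,\infty)$.

We shall need \emph{solutions with friction} $\Theta$. Here $\Theta\in L^{6/5}(Q)$ almost surely, the process $Y(t)=\int_0^t\Theta$ is adapted, and $-\int Y(t)\cdot\psi$ is added to the right-hand side of \eqref{mom}. We do not require $\Theta$ to have the form \eqref{fric}.

\subsection{Consequences of the entropy bound}

\begin{lemma}\label{lem:basic}
Consider a path of states with $\cK\le R$. Let $L\ge2$, $0<\delta\le1$, and let $A\subset Q$ be measurable. At every time,
\begin{gather}
\int\rho\1_{\{\rho>L\}}\le\frac{C_R}{\log L},\qquad \|\beta(\rho)\|_{H^1}+\|h(\rho)\|_{3/2}\le C_R,\label{b1}\\
\int\rho|G|^2\le C(1+\|f\|_3^2)\,\cE,\qquad\text{and}\quad\|\rho\|_3\le C\cE\ \text{ if } f\neq0.\label{b2}
\end{gather}
Moreover,
\begin{gather}
\int_Q\rho^{\gamma+\frac13}\1_{\{\rho>L\}}\le C_R(\log L)^{-2/3},\qquad \int_Q|\nabla p|\1_{\{\rho>L\}}\le C_R(\log L)^{-1/3},\label{b3}\\
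|\St|^2\le Ch\cD,\qquad \int_A|\St|\le C_R\big(\delta^{1/3}+|A\cap\{\rho>\delta\}|^{1/6}\big).\label{b4}
\end{gather}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:basic}]
We have $\rho^\gamma+\rho\log_+\rho\le C(1+P)$, which gives the first bound. Let $\bar\rho=1+2\int\rho\le C\cE$. Then $\rho\le\bar\rho$ on at least half of $\dom$, so the Sobolev--Poincar\'e inequality applies to $(b(\rho)-b(\bar\rho))_+$ for increasing $b$. Taking $b=\beta$, and then $b=h$ with $\nabla h=\sqrt\rho\,\nabla\beta(\rho)\in L^1$, gives \eqref{b1}.

If $f\ne0$, then $h'\ge c$ on $[1,\infty)$, and the choice $b=\sqrt\rho$ gives $\|\rho\|_3\le C\cE$. Now \eqref{b2} follows from H\"older's inequality and Assumption \ref{ass:F}.

By \eqref{hb}, the function $y=(\rho^{(\gamma-1/3)/2}-1)_+$ satisfies $|\nabla y|^2\le C\cD$. Hence $\rho^{\gamma-1/3}$ is bounded in $L^1(0,T;L^3)$. The first part of \eqref{b3} follows from
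\[
\int\rho^{\gamma+\frac13}\1_{\{\rho>L\}}\le\Big(\int\rho\1_{\{\rho>L\}}\Big)^{2/3}\|\rho^{\gamma-\frac13}\|_3 .
\]
The second follows because $|\nabla p|^2\le\gamma^2\cD\rho^\gamma/h'\le C\cD\rho^{\gamma+1/3}$ where $\rho\ge1$.

Finally, $\zeta\le\Lambda h$ gives $|\St|^2\le Ch\cD$. By \eqref{hb} and \eqref{b1},
\[
\int_Ah\le C\delta^{2/3}+C_R|A\cap\{\rho>\delta\}|^{1/3},
\]
and the Cauchy--Schwarz inequality completes the proof of \eqref{b4}.
\end{proof}

\subsection{A weighted Korn inequality}

\begin{lemma}\label{lem:korn}
If $\rho>0$ and $u$ are smooth on $\dom$, then
\[
\int h|\nabla u|^2\br u^{-2}\le C\Big(\cE+\int\cD\Big).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:korn}]
Only the second alternative of (h2) needs an argument. Write $\nabla u=s\I+\mathbb B$, where $s=\frac13\Div u$ and $\mathbb B=\D_0u+\A u$. Let $X=u\br u^{-2}$. Its Jacobian $X'$ with respect to $u$ satisfies $|X'|\le C\br u^{-2}$ and
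\[
\operatorname{tr}X'=3\br u^{-2}-2|u|^2\br u^{-4}\ge\br u^{-2}.
\]
Second derivatives cancel in the following expression, so that
\begin{align*}
\partial_i(X_i\partial_ju_j)-\partial_j(X_i\partial_iu_j)
&=\operatorname{tr}(X'\nabla u)\operatorname{tr}\nabla u-\operatorname{tr}(X'\nabla u\nabla u)\\
&\ge\br u^{-2}\big(2s^2-C|s||\mathbb B|-C|\mathbb B|^2\big).
\end{align*}
Multiply by $h$ and integrate by parts. Since $|X|\le\br u^{-1}$,
\[
\int h|\nabla u|^2\br u^{-2}\le C\int h|\mathbb B|^2+C\int|\nabla h||\nabla u|\br u^{-1}.
\]
By Young's inequality it remains to bound $\int|\nabla h|^2/h$. Where $\rho\le1$, the integrand is at most $\Lambda|\nabla\beta(\rho)|^2$ by (h2). Where $\rho\ge1$, it is at most $\Lambda h'|\nabla\rho|^2/\rho\le\Lambda\cD$ by (h1).
\end{proof}

\subsection{The It\^o formula and the energy inequality}

\begin{lemma}\label{lem:ito}
Consider a regular solution with friction $\Theta$. Let $\phi$ be smooth on $\dom$, and let $\varphi\in C^2(\R^3)$ have bounded first and second derivatives. Then, almost surely for all $t$,
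\begin{equation}\label{ito}
\begin{split}
\Big[\int\rho\varphi(u)\phi\Big]_0^t={}&\int_0^t\!\!\int\Big(\rho\varphi(u)\,u\cdot\nabla\phi-(\St-p\I):\nabla\big(\phi\varphi'(u)\big)-\phi\,\Theta\cdot\varphi'(u)\Big)\\
&+\frac12\sum_k\int_0^t\!\!\int\phi\rho\,\varphi''(u)(G_k,G_k)+\sum_k\int_0^t\!\!\int\phi\rho\,G_k\cdot\varphi'(u)\,\de W_k .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:ito}]
Let $[\,\cdot\,]_\ell$ denote convolution in $x$ with a standard mollifier $\eta_\ell$. Put $\rho_\ell=[\rho]_\ell$ and $u_\ell=[m]_\ell/\rho_\ell$. Then $\partial_t\rho_\ell+\Div(\rho_\ell u_\ell)=0$ and
\begin{gather*}
\de(\rho_\ell u_\ell)+\Div(\rho_\ell u_\ell\otimes u_\ell)\,\de t=\big(\Div[\St-p\I]_\ell-[\Theta]_\ell+r_\ell\big)\de t+\sum_k[\rho G_k]_\ell\,\de W_k,\\
r_\ell=\Div\big(\rho_\ell u_\ell\otimes u_\ell-[\rho u\otimes u]_\ell\big).
\end{gather*}
Apply the finite-dimensional It\^o formula at each $x$, and integrate against $\phi$. This gives \eqref{ito} for the mollified quantities, with the additional term $\int_0^t\!\int\phi\,r_\ell\cdot\varphi'(u_\ell)$.

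Fix a sample path. We claim that $u_\ell\to u$ in $L^2(0,T;H^1)$. We have
\[
\rho_\ell(x)\nabla u_\ell(x)=\int\rho(y)\big(u(y)-u_\ell(x)\big)\otimes\nabla\eta_\ell(x-y)\,\de y .
\]
Since $\rho$ is bounded above and below, $|\nabla u_\ell(x)|$ is at most a constant times $\ell^{-1}$ times the mean of $|u(y)-u(x)|$ over $|y-x|<\ell$. So the linear maps $u\mapsto[\rho u]_\ell/\rho_\ell$ are bounded on $H^1$, uniformly in $\ell$ and $t$. For smooth $u$, since $\rho(t)\in H^1$,
\[
\rho_\ell\nabla u_\ell=[\rho\nabla u]_\ell+[u\otimes\nabla\rho]_\ell-u_\ell\otimes\nabla\rho_\ell\to\rho\nabla u\quad\text{in }L^2 .
\]
The claim follows by density at each $t$, and by dominated convergence in $t$.

Now $\rho\in L^\infty(Q)\cap L^\infty(0,T;H^1)$ and $H^1\subset L^4$. Hence both tensors in $r_\ell$ converge to $\rho u\otimes u$ in $L^1(0,T;W^{1,1})$, and $r_\ell\to0$ in $L^1(Q)$. The other deterministic terms converge because $\St,\rho G\in L^2(Q)$, $\Theta\in L^1(Q)$, and $m(t)\in L^2$ for all $t$. The stochastic integrands converge almost surely in $L^2(0,T;\ell^2)$, so their integrals converge uniformly in probability.
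\end{proof}

\begin{lemma}\label{lem:energy}
A regular solution with friction $\Theta$ satisfies \eqref{energy} with $\int_Q(\Theta\cdot u)_-$ added to the right-hand side.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:energy}]
Use \eqref{ito} with $\phi=1$ and $\varphi(u)=M^2(\br{u/M}-1)$. Then $\varphi'(u)=u/\br{u/M}$, so $-\Theta\cdot\varphi'(u)\le(\Theta\cdot u)_-$. As $M\to\infty$, $\varphi\uparrow|u|^2/2$ and $\varphi''\to\I$ boundedly, so the remaining terms converge by dominated convergence. Since $\partial_t\rho=-\Div(\rho u)\in L^1(Q)$, the chain rule gives $\int_0^t\!\int p\Div u=-[\int P(\rho)]_0^t$.
\end{proof}

\subsection{The momentum flux at large velocities}

Fix a smooth $\theta:\R\to[0,1]$ with $\theta=0$ on $(-\infty,1]$ and $\theta=1$ on $[2,\infty)$. For $J\ge1$ let
\[
\Phi_J(u)=\theta\big(J^{-1}\log\br u\big)\,u,\qquad A_J=\{\br u\ge e^J\}.
\]
Then
\begin{equation}\label{Phi}
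|\Phi_J|\le|u|\1_{A_J},\qquad|\Phi_J'|\le C\1_{A_J},\qquad|\Phi_J''|\le\frac{C}{J\br u}.
\end{equation}
For a smooth vector field $\psi$ put
\[
\cT_J(\psi)=\sup_{t\le T}\Big|\int_0^t\!\!\int\rho\,\Phi_J(u)\otimes u:\nabla\psi\Big|.
\]

\begin{lemma}\label{lem:tail}
For all $R,\lambda>0$ and $\psi$ there is a function $\omega(J)\to0$, depending only on $R,\lambda,\psi,\gamma,\Lambda,T$, such that every regular solution with friction $\Theta$ satisfies
\[
\Prob\Big(\cT_J(\psi)>\lambda+C_\psi\|\Theta\|_{L^1(Q)},\ \ \cK+\|f\|_3\le R\Big)\le\omega(J).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:tail}]
Apply \eqref{ito} with $\varphi=\Phi_J^i$ and $\phi=\psi_i$, and sum over $i$. The convective term is the integral that defines $\cT_J$. We bound all other terms on the event $\{\cK+\|f\|_3\le R\}$, allowing $C$ to depend on $R$ and $\psi$. The field $\Psi=\Phi_J'(u)^{T}\psi$ satisfies
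\[
|\Psi|\le C\1_{A_J},\qquad|\nabla\Psi|\le C\1_{A_J}+\frac{C|\nabla u|}{J\br u}.
\]
At each time $\int\rho\1_{A_J}\le Ce^{-2J}$, so the left-hand side of \eqref{ito} is at most $Ce^{-J}$. The friction contributes at most $C_\psi\|\Theta\|_{L^1(Q)}$. The It\^o correction is at most $C/J$, by \eqref{b2} and \eqref{Phi}.

For the stress, note that $|A_J\cap\{\rho>e^{-J}\}|\le Ce^{-J}$. Hence \eqref{b4} gives
\[
\int_Q|\St||\nabla\Psi|\le Ce^{-J/6}+\frac CJ\int_Q\cD^{1/2}\,\frac{\sqrt h\,|\nabla u|}{\br u}\le\frac CJ .
\]

For the pressure let $p_L=\min\{p,L^\gamma\}$, $L\ge2$, and write
\[
\int p\Div\Psi=\int p_L\Div\Psi-\int\1_{\{\rho>L\}}\nabla p\cdot\Psi .
\]
By (h3), $p_L\le CL^\gamma\min\{\rho,\sqrt h\}$. Therefore
\begin{equation}\label{lowp}
\int_Qp_L|\nabla\Psi|\le CL^\gamma\int_Q\Big(\rho\1_{A_J}+\frac{\sqrt h\,|\nabla u|}{J\br u}\Big)\le\frac{CL^\gamma}J .
\end{equation}
By \eqref{b3}, the other part contributes at most $C(\log L)^{-1/3}$. Choose $L^\gamma=\sqrt J$. For large $J$ we have shown that
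\[
\cT_J(\psi)\le C(\log J)^{-1/3}+C_\psi\|\Theta\|_{L^1(Q)}+\sup_{t\le T}|N(t)|,
\]
where $N=\sum_k\int_0^\cdot\!\int\rho G_k\cdot\Psi\,\de W_k$. On our event, the quadratic variation $[N]_T$ is at most
\[
C\int_0^T\Big(\int\rho\1_{A_J}\Big)\Big(\int\rho|G|^2\Big)\le Ce^{-2J}.
\]
The lemma follows from the inequality $\Prob(\sup|N|>\lambda/2,\ [N]_T\le a)\le4a/\lambda^2$.
\end{proof}

\section{Sequential stability}\label{sec:stab}

In this section the coefficients may vary. We assume that $h_n,F_n$ and $h,F$ satisfy Assumptions \ref{ass:h} and \ref{ass:F} with the same $\Lambda$. We also assume that $h_n\to h$ in $C^1_{\rm loc}((0,\infty))$, and that $F_n(t,x,\cdot)\to F(t,x,\cdot)$ locally uniformly for each $(t,x)$. Quantities with index $n$ are formed with $h_n$ and $F_n$.

\subsection{Convergence of the density, the momentum and the stress tensor}

The first lemma is deterministic.

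\begin{lemma}\label{lem:path}
Let $(\rho_n,m_n)\to(\rho,m)$ in $C([0,T];H^{-2})$ with $\cK_n\le R$, and let $f_n\to f$ in $L^3$. Then $(\rho,m)$ is a path of states, $\nabla u$ exists, and the following hold.
\begin{itemize}
\item[(i)] $\rho_n\to\rho$ in $C([0,T];L^1)\cap L^\gamma(Q)$, $m_n\to m$ in $L^1(Q)$, and $u_n\to u$ in measure on $\{\rho>0\}$.
\item[(ii)] $\St_n\rightharpoonup\St$ in $L^1(Q)$.
\item[(iii)] $\cK$, $E(t)$ and $\int_0^t\!\int\St:\nabla u$ do not exceed the lower limits of the same quantities with index $n$.
\item[(iv)] $\int\rho_nG_n\cdot\psi\to\int\rho G\cdot\psi$ in $L^2(0,T;\ell^2)$ for bounded $\psi$.
\item[(v)] If the $F_n$ are sublinear uniformly in $n$, then $\rho_n|G_n|^2\to\rho|G|^2$ in $L^1(Q)$, and $\int\rho_nG_n\cdot u_n\to\int\rho G\cdot u$ in $L^2(0,T;\ell^2)$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:path}]
\textbf{Step 1. Density and momentum.} The truncation of $\rho_n(t)$ to $[1/L,L]$ is bounded in $H^1$ by $C_{R,L}$. By \eqref{b1} it lies within $1/L+C_R/\log L$ of $\rho_n(t)$ in $L^1$. So all the $\rho_n(t)$ belong to one compact subset of $L^1$, and $\rho_n\to\rho$ in $C([0,T];L^1)$. Convergence in $L^\gamma(Q)$ follows from \eqref{b3}.

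For each $t$, the $m_n(t)$ are equi-integrable, because $\int_A|m_n|\le(2R\int_A\rho_n)^{1/2}$. Thus they converge weakly in $L^1$. The formula
\begin{equation}\label{dual}
\int\frac{|m|^2}{2\rho}=\sup_{\xi\in L^\infty}\int\Big(m\cdot\xi-\tfrac12\rho|\xi|^2\Big)
\end{equation}
and Fatou's lemma show that $m(t)=0$ on vacuum and that $E(t)\le\liminf E_n(t)$. By \eqref{b1}, $\beta_n(\rho_n(t))\rightharpoonup\beta(\rho(t))$ in $H^1$. Hence $(\rho(t),m(t))$ is a state.

Choose cut-offs $a_L(\rho,u)=\chi_L(\rho)\varphi_L(u)$ as in \eqref{grad}, with values in $[0,1]$ and equal to $1$ when $1/L\le\rho\le L$ and $|u|\le L$. By \eqref{grad}, $a_L(\rho_n,u_n)m_n$ is bounded in $L^2(0,T;H^1)$ for fixed $L$. Also
\[
\int(1-a_L)|m_n|\le C_R\big(L^{-1}+(\log L)^{-1}+L^{-2}\big)^{1/2}.
\]
Consequently $\sup_n\|m_n-[m_n]_\ell\|_{L^1(Q)}\to0$ as $\ell\to0$. Since $[m_n]_\ell$ converges uniformly for fixed $\ell$, we obtain (i).

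\textbf{Step 2. Gradients.} Along a subsequence, $\sqrt{h_n(\rho_n)}\,\br{u_n}^{-1}\nabla u_n\rightharpoonup Z$ in $L^2(Q)$. Define $\nabla u=\br uZ/\sqrt{h(\rho)}$ on $\{\rho>0\}$. If $a$ is continuous with compact support in $(0,\infty)\times\R^3$, then $a(\rho_n,u_n)\to a(\rho,u)$ boundedly and in measure on $Q$. It follows that
\begin{equation}\label{wk}
a(\rho_n,u_n)(\nabla u_n,\nabla\rho_n)\rightharpoonup a(\rho,u)(\nabla u,\nabla\rho)\quad\text{in }L^2(Q).
\end{equation}
We can therefore pass to the limit in \eqref{grad}. By uniqueness of $\nabla u$, \eqref{wk} holds for the whole sequence.

To obtain (iii), insert $a_L^2$ in each dissipation integral, use \eqref{wk} and weak lower semicontinuity, and let $L\to\infty$. Next, $a_L\St_n\rightharpoonup a_L\St$ by \eqref{wk}. The set $\{a_L<1,\ \rho_n>1/L\}$ has measure at most $C_R/L$. So \eqref{b4} with $\delta=1/L$ gives $\int_Q(1-a_L)|\St_n|\le C_RL^{-1/6}$, and likewise for $\St$. This proves (ii).

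\textbf{Step 3. Noise.} On $\{\rho>0\}$ we have $G_n\to G$ in measure. By \eqref{b2}, $\int_A\rho_n|G_n|\le C(\int_A\rho_n)^{1/2}$ for $A\subset Q$, with $C$ independent of $n$. This gives equi-integrability, and also convergence to zero in $L^1(\{\rho=0\})$. Hence $\rho_nG_n\to\rho G$ in $L^1(Q;\ell^2)$. The sequence is bounded in $L^\infty(0,T;L^1)$, and (iv) follows.

In case (v),
\[
\rho_n|G_n|^2\le2\rho_n|f_n|^2+2C_\delta(\rho_n+\rho_n^\gamma)+2\delta\rho_n|u_n|^2 .
\]
The first two terms converge in $L^1(Q)$, by (i) and the $L^3$ bound in \eqref{b2}, and their limits vanish on vacuum. The last has integral at most $C_R\delta$. By Vitali's theorem, $\sqrt{\rho_n}G_n\to\sqrt\rho\,G$ in $L^2(Q;\ell^2)$. Since $\sqrt{\rho_n}u_n$ is bounded in $L^2(Q)$, a second application gives $\rho_nG_n\cdot u_n\to\rho G\cdot u$ in $L^1(Q;\ell^2)$. This sequence is also bounded in $L^\infty(0,T;L^1)$, and (v) follows.
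\end{proof}

For fixed coefficients, the lemma shows that $\{\cK\le R\}$ is closed in $C([0,T];H^{-2})$. It also shows that the deterministic terms and the stochastic integrands in \eqref{mom} are Borel functions of $f$ and of the path.

\subsection{Tightness and identification of the limit}

Let $X_N$ be the space of $\R^3$-valued trigonometric polynomials of degree at most $N$. Let $\mathcal U$ be the Hilbert space of real sequences with $\sum a_k^2/k^2<\infty$.

\begin{proposition}\label{prop:comp}
Let $(\rho_n,m_n,f_n,W_n)$ be solutions with frictions $\Theta_n$ and coefficients $h_n,F_n$. It is enough that the $n$-th momentum equation holds for $\psi\in X_{N_n}$, where $N_n\to\infty$. Let $\xi_n$ be random vectors in some $\R^j$ which have $\cK_n$ and $\|\Theta_n\|_{L^{6/5}(Q)}$ among their components. Suppose that $(\xi_n)$ is tight, that $(f_n)$ is tight in $L^3$, and that
\begin{equation}\label{T}
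\lim_{J\to\infty}\limsup_{n\to\infty}\Prob\big(\cT_J^n(\psi)>\lambda\big)=0\qquad\text{for all smooth $\psi$ and all }\lambda>0 .
\end{equation}
Then a subsequence of $(\rho_n,m_n,Y_n,f_n,W_n,\xi_n)$ has copies which converge almost surely in
\[
\mathcal X=C([0,T];H^{-2})^3\times L^3\times C([0,T];\mathcal U)\times\R^j .
\]
The limit is a solution with coefficients $h,F$ and friction $\Theta=\partial_tY$. Almost surely, the conclusions of Lemma \ref{lem:path} hold and $\Theta_n\rightharpoonup\Theta$ in $L^{6/5}(Q)$. Moreover, $\cT_J^n(\psi)\to\cT_J(\psi)$ in probability for each $J$ and $\psi$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:comp}]
\textbf{Step 1. Tightness.} Consider the event $\{|\xi_n|+\|f_n\|_3\le R\}$, whose probability is close to one for large $R$. On it, $\rho_n(t)$, $m_n(t)$ and $Y_n(t)$ are bounded in $L^1$, which is compactly embedded in $H^{-2}$. So it suffices to prove tightness in $C([0,T])$ of each Fourier coefficient.

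The drift terms are uniformly H\"older continuous on this event. Indeed, $m_n$, $\rho_nu_n\otimes u_n$ and $p(\rho_n)$ are bounded in $L^\infty(0,T;L^1)$, $\St_n$ in $L^2(0,T;L^1)$, and $\Theta_n$ in $L^{6/5}(Q)$. By \eqref{b2}, the stochastic integrand $g_n=\int\rho_nG_n\cdot\psi$ satisfies $|g_n|\le C_{R,\psi}$ there. So its integral agrees on the event with that of $g_n\1_{\{|g_n|\le C_{R,\psi}\}}$. The latter is tight by the Burkholder--Davis--Gundy inequality and Kolmogorov's criterion.

The space $\mathcal X$ is Polish, and the theorems of Prokhorov and Skorokhod provide the copies. By (A2) in the Appendix they solve the same equations, and the limit $W$ is a Wiener process for the filtration generated by $f$ and $(\rho,m,Y,W)$. Since $\xi_n$ converges almost surely, Lemma \ref{lem:path} applies to almost every path, and $\Theta_n\rightharpoonup\partial_tY$.

\textbf{Step 2. The convective term.} The tensor $\rho_n(u_n-\Phi_J(u_n))\otimes u_n$ is bounded by $C_J\rho_n$. By Lemma \ref{lem:path}(i) it converges in $L^1(Q)$ to $\rho(u-\Phi_J(u))\otimes u$, almost surely. As $J\to\infty$, the latter tends to $\rho u\otimes u$ by dominated convergence. Together with \eqref{T}, this gives
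\[
\sup_{t\le T}\Big|\int_0^t\!\!\int(\rho_nu_n\otimes u_n-\rho u\otimes u):\nabla\psi\Big|\to0\quad\text{in probability}.
\]
Subtracting the truncated part shows that $\cT_J^n(\psi)\to\cT_J(\psi)$.

\textbf{Step 3. The other terms.} These converge by Lemma \ref{lem:path} and, for the stochastic integral, by (A3). We obtain the equations for trigonometric polynomials and almost every $t$. They extend to all $t$ by continuity and to all smooth test functions by density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab} in cases (a) and (c)]
We apply Proposition \ref{prop:comp} with $\Theta_n=0$, so only \eqref{T} has to be checked. In case (a) it follows from Lemma \ref{lem:tail}. In case (c) it follows from
\begin{equation}\label{MV}
\cT_J(\psi)\le C_{\psi,\delta}\,e^{-\delta J}\int_Q\rho|u|^{2+\delta}.\qedhere
\end{equation}
\end{proof}

Case (b) is proved at the end of the next section.

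\section{Existence of martingale solutions}\label{sec:ex}

We first construct regular solutions with a small friction.

\begin{proposition}\label{prop:reg}
Let $0<\eps\le1/4$. In addition to Assumptions \ref{ass:h} and \ref{ass:F}, suppose that $h$ is smooth, $h'\ge\eps$, $\zeta>0$, and that $F$ is locally Lipschitz in $(\rho,u)$, uniformly in $(t,x)$. Let $\rho^0>0$ and $u^0$ be smooth, and let $\rho^0,u^0,f$ be deterministic. Then there are a regular solution with friction $\Theta$, starting from $(\rho^0,\rho^0u^0)$, and a random variable $K$ such that
\begin{gather}
\cK\le K,\qquad\int_Q|\Theta|^{6/5}\le4\eps^{1/5}K,\qquad\int_Q(\Theta\cdot u)_-\le4\eps K,\label{K1}\\
\E K^q\le C_q\,\cE(0)^q\exp\big(C_q\|f\|_3^2\big),\qquad q\ge1.\label{K2}
\end{gather}
The constant $C_q$ does not depend on $\eps$.
\end{proposition}

The proof occupies the next four subsections.

\subsection{The Galerkin approximation}

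Given $w\in C([0,T];X_N)$, let $\rho$ solve
\begin{equation}\label{par}
\partial_t\rho+\Div(\rho w)=\tfrac12\Delta h(\rho),\qquad\rho(0)=\rho^0,
\end{equation}
as in (A1). Put
\[
z=\nabla h(\rho)/\rho,\qquad u=w-\tfrac12z .
\]
Then \eqref{par} is exactly the mass equation for $(\rho,u)$. Define $\Theta$ by \eqref{fric}. We require the momentum equation with friction $\Theta$ for all $\psi\in X_N$, and we set $w(0)=\Pi_N(u^0+\frac12z(0))$. Here $\Pi_N$ is the $L^2$ projection onto $X_N$.

Since $\rho u=\rho w-\frac12\nabla h(\rho)$, this is an equation
\[
\mathcal M\,\de w=b\,\de t+\sum_k\Pi_N(\rho G_k)\,\de W_k,\qquad\mathcal M=\Pi_N\rho\,\Pi_N\ge\min\rho .
\]
By (A1), its coefficients are non-anticipating functionals of $w$, bounded and Lipschitz on bounded subsets of $C([0,T];X_N)$. Picard iteration with a cut-off gives a unique adapted solution. It exists on $[0,T]$ unless $|w|$ becomes unbounded at a stopping time $\tau\le T$.

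The friction satisfies
\[
\Theta\cdot w=\eps B^3+(\tfrac12-\eps)\,\eps B^2|z|^2,\qquad\Theta\cdot u=\eps B^3-\eps^2B^2|z|^2,
\]
and $|\Theta|^{6/5}=\eps^{1/5}(\eps B^2|z|^2)^{3/5}(\eps B^3)^{2/5}$. Hence, pointwise,
\begin{equation}\label{fr}
\eps B^3\le\Theta\cdot w,\qquad|\Theta|^{6/5}\le4\eps^{1/5}\,\Theta\cdot w,\qquad(\Theta\cdot u)_-\le4\eps\,\Theta\cdot w .
\end{equation}
Let $K_N=\cK+\int_Q\Theta\cdot w$, computed for the moment over the interval of existence. It satisfies \eqref{K1}.

\subsection{The Bresch--Desjardins entropy}

\begin{lemma}\label{lem:BD}
The variable $K_N$ satisfies \eqref{K2}, with $\cE(0)$ the entropy of the Galerkin datum and with $C_q$ independent of $N$ and $\eps$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:BD}]
Let $\St_0=h\D_0u+\zeta\Div u\,\I$. The mass equation gives
\[
\partial_th+\Div(hu)+(\rho h'-h)\Div u=0 .
\]
Taking the gradient, we find
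\begin{equation}\label{zeq}
\partial_t(\rho z)+\Div(\rho z\otimes u)+\Div(\St_0-h\A u)=0 .
\end{equation}
Since $z$ is a gradient, $\nabla z$ is symmetric, and so
\begin{equation}\label{zen}
\frac{\de}{\de t}\,\frac18\int\rho|z|^2=\frac14\int\St_0:\nabla z .
\end{equation}
Add one half of \eqref{zeq} to the momentum equation. When tested with elements of $X_N$,
\[
\de(\rho w)+\big[\Div(\rho w\otimes u)+\nabla p+\Theta\big]\de t=\Div\big(\tfrac12\St_0+(\sigma+\tfrac12)h\A u\big)\de t+\sum_k\rho G_k\,\de W_k .
\]

Apply It\^o's formula to $\frac12\int\rho|w|^2=\frac12(\mathcal Mw,w)$. The convective term cancels the term containing $\partial_t\rho$. The It\^o correction is $\frac12\sum_k\int\rho|\widehat G_k|^2$, where $\widehat G_k$ is the orthogonal projection of $G_k$ onto $X_N$ in $L^2(\rho\,\de x)$. It is therefore at most $\frac12\int\rho|G|^2$. Furthermore,
\begin{align*}
\big(\tfrac12\St_0+(\sigma+\tfrac12)h\A u\big):\nabla w&=\tfrac12h|\D_0u|^2+\tfrac12\zeta(\Div u)^2+(\sigma+\tfrac12)h|\A u|^2+\tfrac14\St_0:\nabla z,\\
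\int\nabla p\cdot w&=\frac{\de}{\de t}\int P(\rho)+\frac\gamma2\int\rho^{\gamma-2}h'|\nabla\rho|^2 .
\end{align*}
The term $\frac14\St_0:\nabla z$ cancels with \eqref{zen}. The functional
\[
\cE_*=1+\int\Big(\tfrac12\rho|w|^2+\tfrac18\rho|z|^2+P(\rho)\Big)
\]
is comparable to $\cE$, and we have shown that
\[
\de\cE_*+\int\big(\tfrac12\cD+\Theta\cdot w\big)\,\de t\le\frac12\int\rho|G|^2\,\de t+\sum_k\int\rho G_k\cdot w\,\de W_k .
\]

Let $\kappa=1+\|f\|_3^2$. By \eqref{b2}, the drift on the right is at most $C\kappa\cE_*$, and the quadratic variation grows at a rate of at most $C\kappa\cE_*^2$. Stop when $|w|$ reaches a given level. It\^o's formula for $\cE_*^q$ and the inequalities of Burkholder--Davis--Gundy and Gronwall give
\[
\E\sup_t\cE_*^q\le C_q\,\cE_*(0)^qe^{C_q\kappa}.
\]
The entropy inequality then gives the same bound for the $q$-th moment of $\int_Q(\cD+\Theta\cdot w)$. The stopping is removed by monotone convergence, and Lemma \ref{lem:korn} controls the remaining term of $\cK$.
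\end{proof}

\subsection{Upper and lower bounds for the density}

\begin{lemma}\label{lem:moser}
There is a non-decreasing continuous function $\Gamma$, depending on $\eps$, $T$ and $\rho^0$ but not on $N$, such that $\rho+1/\rho\le\Gamma(K_N)$ on the interval of existence.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:moser}]
We use Moser's iteration. By the definition of $B$, we have $u\cdot z\le B-\eps|z|^2$. For real $k$ with $|k|\ge2$, the mass equation and $h'\ge\eps$ give
\[
\frac{\de}{\de t}\int\rho^k=k(k-1)\int\frac{\rho^k}{h'}\,u\cdot z\le k(k-1)\int\Big(\frac{B\rho^k}\eps-\eps^2\rho^{k-2}|\nabla\rho|^2\Big).
\]
Let $y$ be either $\rho$ or $1/\rho$. For $k\ge2$ and $Z=y^{k/2}$ we obtain
\begin{equation}\label{mos}
\frac{\de}{\de t}\|Z\|_2^2+2\eps^2\|\nabla Z\|_2^2\le\frac{3k^2}{2\eps}\,\|B\|_3\|Z\|_3^2 .
\end{equation}
By \eqref{fr}, $\|B\|_{L^3(Q)}^3\le K_N/\eps$.

First take $k=2$ and use $\|Z\|_3^2\le C\|Z\|_2\|Z\|_{H^1}$. Gronwall's lemma bounds $y$ in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$, which is embedded in $L^{10/3}(Q)$. For general $k$, integrate \eqref{mos} in time and use the same embedding to get
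\[
\|y\|_{L^{5k/3}(Q)}\le(Ak^2)^{1/k}\max\big\{\|y(0)\|_\infty,\ \|y\|_{L^{3k/2}(Q)}\big\},\qquad A=C_\eps(1+K_N)\ge1 .
\]
Iterate with $k_j=2(10/9)^j$, starting from the bound in $L^3(Q)$. The product $\prod_j(Ak_j^2)^{1/k_j}$ converges, so $\|y\|_{L^\infty(Q)}$ is bounded as claimed.
\end{proof}

\subsection{The limit $N\to\infty$}

\begin{proof}[Proof of Proposition \ref{prop:reg}]
By Lemma \ref{lem:BD}, $K_N<\infty$ almost surely. Lemma \ref{lem:moser} and the bound on $\int\rho|w|^2$ then show that $w$ stays bounded. So the Galerkin solution $(\rho_N,u_N)$ exists on $[0,T]$. Its initial value converges smoothly to $(\rho^0,u^0)$, and $(K_N)$ is tight.

Since $\zeta>0$, Lemma \ref{lem:moser} bounds $u_N$ in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$, and hence in $L^{10/3}(Q)$, by a continuous function of $K_N$. Thus \eqref{T} follows from \eqref{MV} with $\delta=4/3$.

Apply Proposition \ref{prop:comp}, including $K_N$ in $\xi_N$, and let $K$ be its limit. The bounds on $\rho_N$ and $u_N$ pass to the limit, so the limiting solution is regular. Estimate \eqref{K2} follows from Fatou's lemma, and the first two bounds in \eqref{K1} from lower semicontinuity.

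For the third bound, let $a\in C_c(\R^3;[0,1])$. Then $a(u_N)u_N\to a(u)u$ in $L^6(Q)$, while $\Theta_N\rightharpoonup\Theta$ in $L^{6/5}(Q)$. With $A=\{\Theta\cdot u<0\}$,
\[
\int_Qa(u)(\Theta\cdot u)_-=-\lim_{N\to\infty}\int_Aa(u_N)\,u_N\cdot\Theta_N\le4\eps K .
\]
It remains to let $a\uparrow1$. Note that the limit friction does not have to be identified.
\end{proof}

\subsection{The limit $\eps\to0$}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
\textbf{Step 1. The coefficients.} With standard mollifiers on $\R$ and $\R^3$, define
\begin{align*}
h_\eps(\rho)&=\eps\rho+\int_\R h(\rho e^s)\eta_\eps(s)\,\de s,\\
F_\eps(t,x,\rho,u)&=\int_{\R^3}\!\int_\R F(t,x,\rho e^s,u+v)\eta_\eps(s)\eta_\eps(v)\,\de s\,\de v .
\end{align*}
The operator $\rho\partial_\rho$ commutes with this averaging, and $e^{-\Lambda|s|}\le h(\rho e^s)/h(\rho)\le e^{\Lambda|s|}$. Hence Assumptions \ref{ass:h} and \ref{ass:F} hold for $h_\eps,F_\eps$, with a larger $\Lambda$ independent of $\eps$. Sublinearity is preserved uniformly in $\eps$. The extra hypotheses of Proposition \ref{prop:reg} hold as well, and $(h_\eps,F_\eps)\to(h,F)$ in the sense of Section \ref{sec:stab}.

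\textbf{Step 2. The data.} On the set of data $a=(\rho,m,f)$ consider the separable metric
\[
\|\rho-\rho'\|_1+\|m-m'\|_1+\|f-f'\|_3+|E-E'|+|\cE-\cE'| .
\]
Data with smooth $\rho>0$ and smooth $u$ are dense. To see this, truncate $\rho$ to $[1/L,L]$, replace $u$ by $u\1_{\{1/L\le\rho\le L,\,|u|\le L\}}$, and then mollify both.

Fix a dense sequence $(a_j)$ of such data, and let $a$ be the given random datum. Let $a^n$ be the first of $a_1,\dots,a_{j_n}$ within distance $1/n$ of $a$, and let $a^n=(1,0,0)$ if there is none. If $j_n$ grows fast enough, then $a^n\to a$ in probability. In all cases $\cE(a^n)\le C\cE(a)$ and $\|f^n\|_3\le\|f^0\|_3+1$.

Choose $\eps_n\to0$ so that, on each of the finitely many values of $a^n$, replacing $h$ by $h_{\eps_n}$ at most doubles $\cE$. Apply Proposition \ref{prop:reg} to each of these values, and select among the resulting solutions at time zero according to the law of $a^n$. This gives regular solutions with frictions $\Theta_n$, and variables $K_n$ satisfying \eqref{K1}. By \eqref{K2}, $\E K_n^q$ is bounded by the right-hand side of \eqref{moments}. Also, for all $R,R'>0$,
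\begin{equation}\label{tightK}
\Prob\big(K_n+\|f^n\|_3>R\big)\le\Prob\big(\cE(a)+\|f^0\|_3>R'\big)+C_{R'}/R .
\end{equation}

\textbf{Step 3. Passage to the limit.} By \eqref{tightK}, $(K_n)$ is tight. By \eqref{K1}, $\Theta_n\to0$ in $L^{6/5}(Q)$ in probability. So Lemma \ref{lem:tail} gives \eqref{T}. Apply Proposition \ref{prop:comp}, including $K_n$ and $E_n(0)$ in $\xi_n$. The limit has no friction, and so it is a martingale solution with the prescribed law of the data. Estimate \eqref{moments} follows from Lemma \ref{lem:path}(iii) and Fatou's lemma.

\textbf{Step 4. The energy inequality.} Let $F$ be sublinear. By Lemma \ref{lem:energy} and \eqref{K1}, the $n$-th solution satisfies \eqref{energy} up to the error $4\eps_nK_n$, which tends to zero almost surely.

The triple $(\rho_n(0),m_n(0),E_n(0))$ converges in law to $(\rho^0,m^0,E(\rho^0,m^0))$. Hence the almost sure limit of $E_n(0)$ is $E(0)$. The other terms on the right of \eqref{energy} converge by Lemma \ref{lem:path}(v) and (A3); along a subsequence, they do so almost surely for almost every $t$. The left-hand side is lower semicontinuous by Lemma \ref{lem:path}(iii). Thus \eqref{energy} holds for almost every $t$. It holds for all $t$, because $t\mapsto E(t)$ is lower semicontinuous by \eqref{dual} and Fatou's lemma, and the other terms are continuous.
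\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab} in case (b)]
Consider a solution built above from a datum $a$. By the last assertion of Proposition \ref{prop:comp}, Lemma \ref{lem:tail} and \eqref{tightK},
\[
\Prob\big(\cT_J(\psi)>2\lambda\big)\le\Prob\big(\cE(a)+\|f^0\|_3>R'\big)+C_{R'}/R+\omega(J),
\]
where $\omega$ depends on $R,\lambda,\psi$ but not on $a$. Along the sequence in Theorem \ref{thm:stab}, $\cE_n(0)+\|f_n\|_3$ is bounded in probability. Letting $J$, $R$ and $R'$ tend to infinity, in this order, gives \eqref{T}. Proposition \ref{prop:comp} completes the proof.
\end{proof}

\appendix
\section{Parabolic and stochastic preliminaries}

\noindent\textbf{(A1)} Let $h$ be smooth on $(0,\infty)$ with $h'>0$, let $\rho^0>0$ be smooth, and let $w\in C([0,T];X_N)$. Then \eqref{par} has a unique positive solution, and $\rho\in C^1([0,T];C^k(\dom))$ for every $k$. These norms and $\|1/\rho\|_{L^\infty(Q)}$ are bounded when $w$ ranges over a bounded set.

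This is classical quasilinear theory \cite[Chapters III--V]{LSU}. The maximum principle keeps $\rho$ in a compact subset of $(0,\infty)$, where the equation is uniformly parabolic. The H\"older estimate and the $W^{2,1}_q$ estimates, applied after differentiation in $x$, give the regularity. The difference $r$ of two solutions solves the linear equation
\[
\partial_tr+\Div(rw_1)-\tfrac12\Delta(ar)=-\Div\big(\rho_2(w_1-w_2)\big),
\]
where $a=\int_0^1h'(\rho_2+sr)\,\de s$ is positive and smooth in $x$. Energy estimates in $H^k$ show that $w|_{[0,t]}\mapsto\rho|_{[0,t]}$ is Lipschitz on bounded sets, in each of the above norms.

\medskip
\noindent\textbf{(A2)} Consider an It\^o identity whose terms and integrands are non-anticipating Borel functionals of a continuous process $V$. Its validity depends only on the joint law of $(V,W)$. If $(V_n,W_n)\to(V,W)$ in law and each $W_n$ is a Wiener process for the filtration generated by $(V_n,W_n)$, then $W$ is a Wiener process for the augmented filtration generated by $(V,W)$. See \cite[Section 2.9]{BFH}.

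\medskip
\noindent\textbf{(A3)} On one probability space, let $g_n$ and $g$ be progressively measurable for filtrations with respect to which $W_n$ and $W$, respectively, are cylindrical Wiener processes. Suppose that $W_n\to W$ in $C([0,T];\mathcal U)$ and $g_n\to g$ in $L^2(0,T;\ell^2)$, both in probability. Then $\int_0^\cdot g_n\,\de W_n\to\int_0^\cdot g\,\de W$ in $L^2(0,T)$ in probability \cite[Lemma 2.1]{DGT}.

\end{document}
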